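# A short proof of the existence of relative phantom covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Estrada, Guil Asensio and Odabaşı that, in a locally presentable exact category, the phantom ideal of an exact substructure closed under direct limits is (special) covering. The only inputs are textbook facts on exact and locally presentable categories. In particular, the theorem of Bican and El Bashir on which the earlier proof rests is proved here in a few lines. The argument applies to every ideal closed under direct limits, and the hypothesis of enough injectives turns out to be unnecessary.

## 1. Introduction

Ideal approximation theory [FGHT] studies covers with respect to an ideal of morphisms. Its motivating example is the phantom cover of a module [H]. More generally, each exact substructure $\mathcal E'$ of an exact category determines an ideal $\Phi(\mathcal E')$ of relative phantom morphisms. The main theorem of [FGHT] assumes enough projective morphisms, and this fails for quasi-coherent sheaves on the projective line. Estrada, Guil Asensio and Odabaşı [EGO, Theorem 3.15 and Corollary 3.19] showed that local presentability can be used instead. We prove their theorem in the following form.

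**Theorem 3.7 – Corollary 3.10.** *Let $(\mathcal A,\mathcal E)$ be an exact category with $\mathcal A$ locally presentable, and let $\mathcal E'\subseteq\mathcal E$ be an exact substructure closed under direct limits. Then every object has a $\Phi(\mathcal E')$-cover, and its kernel is $\mathcal E'$-injective. If $\mathcal A$ has enough $\mathcal E'$-phantom morphisms, then $\Phi(\mathcal E')$ is a special covering ideal.*

In [EGO] the assertions on kernels and special covers also assume that $\mathcal E'$ has enough injectives. We obtain the covers from a statement that involves no exact structure.

**Theorem 3.6.** *In a locally presentable additive category, every ideal closed under direct limits is covering.*

For modules, Estrada, Guil Asensio and Ozbek [EGOz, Theorems 3.2 and 3.3] proved this for ideals generated under direct limits by a set, and for arbitrary ideals under Vopěnka's principle.

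The proof in [EGO] has two parts. Precovers come from a theorem of Krause [K, Theorem 4], applied in the category of morphisms. Krause follows El Bashir [El] and reduces, through a functor category, to the combinatorial theorem of Bican and El Bashir on pure submodules [BEE, Theorem 5]; see also [S]. Precovers are then turned into covers by three lemmas modelled on Enochs [En]. This second part can be replaced by a theorem of Positselski and Rosický [PR, Theorem 2.7], whose proof analyses kernel pairs along a transfinite chain.

We use none of these results, and we simplify both parts.

* The Bican–El Bashir theorem follows from choosing two small pure subobjects and performing one subtraction (Proposition 3.3). There is no passage to modules and no combinatorial construction. As far as we know, this proof is new.
* A single application of Zorn's lemma serves both parts. It produces the precover and makes all its endomorphisms monic. A pigeonhole argument then makes them invertible.

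Several ideas are borrowed. Taking a maximal quotient and summing over a set of such quotients is the strategy of [BEE], [El] and [K]. Differences of elements with the same image already occur in [BEE]. The chain in the proof of Theorem 3.6 is that of Enochs [En], also used in [EGO, Lemma 3.12]. Proposition 3.9 is Wakamatsu's pushout argument, used for phantom covers in [EGOz] and [EGO].

In Section 4 we record the consequence for quasi-coherent sheaves.

## 2. Preliminaries

This section lists the external facts used in Section 3.

**2.1. Exact categories** [B]. The admissible monics and epics of an exact structure $\mathcal E$ are called *$\mathcal E$-monics* and *$\mathcal E$-epics*. We write $\mathbb Ef$ for the pullback of a sequence $\mathbb E\in\mathcal E$ along $f$. The following are [B, Propositions 2.12 and 2.16] or their duals.

* **(E1)** If a morphism $\mathbb F\to\mathbb E$ of sequences in $\mathcal E$ is the identity on the left term and $f$ on the right term, then $\mathbb F\cong\mathbb Ef$.
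* **(E2)** If $v\colon C\to D$ and $w\colon E\to D$ form the pushout of a morphism $K\to C$ and an $\mathcal E$-monic $K\to E$, then $(v\ \ w)\colon C\oplus E\to D$ is an $\mathcal E$-epic.
* **(E3)** If $g$ has a kernel and some composite $gu$ is an $\mathcal E$-epic, then $g$ is an $\mathcal E$-epic.

An *exact substructure* is an exact structure $\mathcal E'\subseteq\mathcal E$. It is *closed under direct limits* if the colimit of every directed system of sequences in $\mathcal E'$ lies in $\mathcal E'$.

**2.2. Presentable categories** [AR, Chapter 1]. Let $\lambda$ be a regular cardinal. An object $S$ is *$\lambda$-presentable* if $\operatorname{Hom}(S,-)$ preserves $\lambda$-directed colimits. A cocomplete category is *locally $\lambda$-presentable* if every object is a $\lambda$-directed colimit of objects from a fixed set of $\lambda$-presentable ones.

Such a category is complete, and it is locally $\kappa$-presentable for every regular $\kappa\ge\lambda$. Every object is $\kappa$-presentable for some $\kappa$. For each $\kappa$, the $\kappa$-presentable objects form a set up to isomorphism. Every morphism is an epimorphism followed by a monomorphism, and every object has only a set of quotients.

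**2.3. Pure morphisms.** A morphism $t\colon T\to A$ is *$\kappa$-pure* if, whenever $ta=bu$ with $u$ a morphism between $\kappa$-presentable objects, $a$ factors through $u$. It is immediate that

$$qk\ \text{ is $\kappa$-pure}\ \Longrightarrow\ k\ \text{ is $\kappa$-pure}. \tag{2.1}$$

The following two facts hold in any locally $\kappa$-presentable category, additive or not.

* **(P1)** [AR, Proposition 2.30] Every $\kappa$-pure morphism is a $\kappa$-directed colimit of split monomorphisms.
* **(P2)** [AR, Theorem 2.33] There are arbitrarily large regular cardinals $\gamma$ such that every $\gamma$-presentable subobject of an object $A$ is contained in a $\gamma$-presentable $\kappa$-pure subobject of $A$.

Fact (P2) is the downward Löwenheim–Skolem theorem. For modules, it amounts to closing a subset under chosen solutions of linear systems.

**2.4. Lemma.** *Let $\mathcal A$ be additive and locally $\kappa$-presentable.*

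*(a) For every object $W$ there is a set $\mathcal T$ of objects such that each morphism $W\to A$, with $A$ arbitrary, factors through a $\kappa$-pure morphism $T\to A$ with $T\in\mathcal T$.*

*(b) If $q\colon A\to C$ is the cokernel of a $\kappa$-pure morphism, then each morphism from a $\kappa$-presentable object to $C$ factors through $q$.*

*Proof.* (a) Choose $\gamma$ in (P2) so large that all quotients of $W$ are $\gamma$-presentable, and apply (P2) to the image of $W\to A$.

(b) By (P1), $q$ is a $\kappa$-directed colimit of split epimorphisms $A_i\to C_i$. A morphism from a $\kappa$-presentable object to $C$ factors through some $C_i$, and so it lifts. ∎

## 3. Covering ideals of relative phantom morphisms

Throughout this section, $\mathcal A$ is additive and locally $\lambda$-presentable.

**3.1. Ideals and covers.** An *ideal* $\mathcal I$ is an additive subfunctor of $\operatorname{Hom}$. We call it *closed under direct limits* if a morphism $\varinjlim A_i\to X$ lies in $\mathcal I$ whenever all its restrictions $A_i\to X$ do.

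An *$\mathcal I$-precover* of $X$ is a morphism $g\colon C\to X$ in $\mathcal I$ through which every morphism of $\mathcal I$ ending in $X$ factors. It is a *cover* if every $h$ with $gh=g$ is invertible.

Given an exact structure $\mathcal E$, a precover is *special* if it is the epic of a pushout of a sequence in $\mathcal E$ along a morphism $a$ such that $\operatorname{Ext}(i,a)=0$ for all $i\in\mathcal I$. The ideal is *(special) covering* if every object has a (special) cover.

**3.2. Relative phantom morphisms** [FGHT]. Let $\mathcal E'\subseteq\mathcal E$ be exact structures on $\mathcal A$. A morphism $f\colon A\to X$ is *$\mathcal E'$-phantom* if $\mathbb Ef\in\mathcal E'$ for every $\mathbb E\in\mathcal E$ ending in $X$. These morphisms form an ideal $\Phi(\mathcal E')$, because $\mathcal E$ and $\mathcal E'$ are closed under pullbacks and Baer sums. There are *enough $\mathcal E'$-phantom morphisms* if every object is the target of an $\mathcal E'$-phantom $\mathcal E$-epic.

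We begin with the theorem of Bican and El Bashir, in the generality of [K, Section 2].

**3.3. Proposition.** *Fix an object $X$. Up to isomorphism, there is only a set of objects $A$ admitting a morphism $f\colon A\to X$ such that*

$$fk\neq0\quad\text{for every nonzero $\lambda$-pure morphism }k\colon S\to A. \tag{3.1}$$

*Proof.* Apply Lemma 2.4(a) to the coproduct of a representative set of $\lambda$-presentable objects. This coproduct is a generator, so we obtain a set $\mathcal S$ such that every nonzero object $C$ receives a nonzero $\lambda$-pure morphism $S\to C$ with $S\in\mathcal S$.

Choose a regular $\kappa\ge\lambda$ such that all members of $\mathcal S$ are $\kappa$-presentable. Let $\mathcal T$ be the set given by Lemma 2.4(a) for this $\kappa$ and for
$$W=\bigoplus_{S\in\mathcal S}\ \bigoplus_{x\colon S\to X}S .$$
It suffices to show that, if $f\colon A\to X$ satisfies (3.1), then $A$ is a quotient of a member of $\mathcal T$.

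For each $x\colon S\to X$ with $S\in\mathcal S$, choose $w_x\colon S\to A$ with $fw_x=x$ if this is possible, and put $w_x=0$ otherwise. The resulting morphism $W\to A$ factors through a $\kappa$-pure morphism $t\colon T\to A$ with $T\in\mathcal T$. Let $q\colon A\to C$ be the cokernel of $t$. Then $qw_x=0$ for all $x$.

Suppose that $C\ne0$, and take a nonzero $\lambda$-pure morphism $j\colon S\to C$ with $S\in\mathcal S$. By Lemma 2.4(b), $j=qs$ for some $s\colon S\to A$. The morphism $k=s-w_{fs}$ satisfies
$$fk=0\qquad\text{and}\qquad qk=j .$$
The second equation shows that $k$ is nonzero and, by (2.1), $\lambda$-pure. The first then contradicts (3.1). Hence $C=0$, and $t$ is an epimorphism. ∎

For the next two lemmas, let $\mathcal I$ be an ideal closed under direct limits. Call $f\in\mathcal I$ *reduced* if, whenever $f=f'p$ with $f'\in\mathcal I$ and $p$ an epimorphism, $p$ is invertible.

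**3.4. Lemma.** *Every $f\colon A\to X$ in $\mathcal I$ factors through a reduced morphism ending in $X$.*

*Proof.* Consider the set of quotients $p\colon A\to B$ such that $f=f'p$ with $f'\in\mathcal I$. Here $f'$ is determined by $p$. Put $p_1\le p_2$ if $p_2$ factors through $p_1$. This set contains $\mathrm{id}_A$, and the direct limit of a nonempty chain in it is an upper bound. By Zorn's lemma it has a maximal element $p$, and the corresponding $f'$ is reduced. ∎

**3.5. Lemma.** *Let $f\colon A\to X$ be reduced.*

*(a) The morphism $f$ satisfies (3.1).*

*(b) If $f=gh$ with $g\in\mathcal I$, then $h$ is a monomorphism.*

*Proof.* Let $k\colon S\to A$ satisfy $fk=0$, and write $f=f'p$, where $p\colon A\to B$ is the cokernel of $k$. If $f'\in\mathcal I$, then $p$ is invertible and so $k=0$. It therefore suffices to show that $f'\in\mathcal I$ in each of the following two cases.

(a) Suppose that $k$ is $\lambda$-pure. Write $B$ as a direct limit of $\lambda$-presentable objects $B_i$. By Lemma 2.4(b), each $B_i\to B$ factors through $p$. So each restriction $B_i\to X$ of $f'$ factors through $f$ and lies in $\mathcal I$. Hence $f'\in\mathcal I$.

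(b) Suppose that $hk=0$. Then $h=h'p$ for some $h'$, and $f'=gh'\in\mathcal I$. ∎

**3.6. Theorem.** *Every ideal $\mathcal I$ of $\mathcal A$ closed under direct limits is covering.*

*Proof.* Fix $X$. By Lemma 3.5(a) and Proposition 3.3, the reduced morphisms ending in $X$ have a set of representatives $f_j\colon A_j\to X$. The induced morphism $\bigoplus_jA_j\to X$ lies in $\mathcal I$, since its restrictions to the finite subsums do. By Lemma 3.4 it is a precover. By the same lemma it factors through a reduced morphism $g\colon C\to X$, which is then also a precover. We show that $g$ is a cover.

Let $M=\{h\colon C\to C\mid gh=g\}$. By Lemma 3.5(b), $M$ consists of monomorphisms. Fix $h\in M$ and a cardinal $\theta>|M|$. By recursion on $\beta$, we construct $u_{\alpha\beta}\in M$ for $\alpha\le\beta\le\theta$ such that
$$u_{\beta\beta}=\mathrm{id},\qquad u_{\alpha,\alpha+1}=h,\qquad u_{\beta\gamma}u_{\alpha\beta}=u_{\alpha\gamma}.$$
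At a successor, put $u_{\alpha,\beta+1}=hu_{\alpha\beta}$ for $\alpha\le\beta$. At a limit ordinal $\beta$, let $(\iota_\alpha\colon C\to L)_{\alpha<\beta}$ be the direct limit of the system built so far. The morphism $L\to X$ induced by $g$ lies in $\mathcal I$, so it equals $gr$ for some $r\colon L\to C$. Put $u_{\alpha\beta}=r\iota_\alpha$.

Since $\theta>|M|$, there are $\alpha<\beta<\theta$ with $u_{\alpha\theta}=u_{\beta\theta}$. This says that $u_{\beta\theta}u_{\alpha\beta}=u_{\beta\theta}$. Cancelling the monomorphism $u_{\beta\theta}$ gives
$$\mathrm{id}=u_{\alpha\beta}=u_{\alpha+1,\beta}\,h .$$
Thus the monomorphism $u_{\alpha+1,\beta}$ has a right inverse. It is therefore invertible, and so is $h$. ∎

From now on, $\mathcal E'\subseteq\mathcal E$ are exact structures on $\mathcal A$.

**3.7. Theorem.** *If $\mathcal E'$ is closed under direct limits, then $\Phi(\mathcal E')$ is a covering ideal.*

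*Proof.* By Theorem 3.6, it suffices to show that $\Phi(\mathcal E')$ is closed under direct limits. Let $f\colon\varinjlim A_i\to X$ have $\mathcal E'$-phantom restrictions $f_i$, and let $\mathbb E\in\mathcal E$ end in $X$. The pullbacks $\mathbb Ef_i$ form a directed system in $\mathcal E'$ with constant left term, so $\varinjlim\mathbb Ef_i\in\mathcal E'$. The induced morphism $\varinjlim\mathbb Ef_i\to\mathbb E$ is the identity on the left term and $f$ on the right term. By (E1), $\mathbb Ef\cong\varinjlim\mathbb Ef_i\in\mathcal E'$. ∎

**3.8. Remark.** In [EGO] this closure property is obtained by commuting direct limits with pullbacks. That is valid in Grothendieck categories, but direct limits in a locally presentable abelian category need not be exact [PR]. The argument above does not require them to be.

**3.9. Proposition.** *The kernel of a $\Phi(\mathcal E')$-cover is $\mathcal E'$-injective.*

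*Proof.* Let $g\colon C\to X$ be a cover with kernel $k\colon K\to C$. We must show that every $\mathcal E'$-monic $e\colon K\to E$ splits. Let $v\colon C\to D$ and $w\colon E\to D$ be the pushout of $k$ and $e$. Define $g'\colon D\to X$ by $g'v=g$ and $g'w=0$.

We claim that $g'$ is $\mathcal E'$-phantom. By (E2), $p=(v\ \ w)$ is an $\mathcal E'$-epic. Moreover, $g'p=(g\ \ 0)$ is $\mathcal E'$-phantom. Given $\mathbb E\in\mathcal E$ ending in $X$, let $d$ be the epic of $\mathbb Eg'$, and let $d'$ be the epic of its pullback $\mathbb E(g'p)\in\mathcal E'$. Then $pd'$ is an $\mathcal E'$-epic that factors through $d$. By (E3), $d$ is an $\mathcal E'$-epic. So $\mathbb Eg'\in\mathcal E'$, which proves the claim.

Hence $g'=gr$ for some $r\colon D\to C$. Since $grv=g$, the morphism $rv$ is invertible. Replacing $r$ by $(rv)^{-1}r$, we may assume that $rv=\mathrm{id}$. Since $grw=0$, we have $rw=k\rho$ for some $\rho\colon E\to K$. Now $k\rho e=rwe=rvk=k$, so $\rho e=\mathrm{id}$. ∎

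**3.10. Corollary.** *If $\mathcal E'$ is closed under direct limits, then every object has a $\Phi(\mathcal E')$-cover with $\mathcal E'$-injective kernel. If there are also enough $\mathcal E'$-phantom morphisms, then $\Phi(\mathcal E')$ is a special covering ideal.*

*Proof.* The first assertion combines Theorem 3.7 and Proposition 3.9.

For the second, let $g\colon C\to X$ be a cover with kernel $K$. Some $\mathcal E'$-phantom $\mathcal E$-epic factors through $g$, so $g$ is an $\mathcal E$-epic by (E3). Let $i\in\Phi(\mathcal E')$. The pullback along $i$ of any sequence in $\mathcal E$ with left term $K$ lies in $\mathcal E'$, and hence splits. Thus $\operatorname{Ext}(i,\mathrm{id}_K)=0$, and $g$ is special, with $a=\mathrm{id}_K$ in 3.1. ∎

## 4. Phantom maps in $\mathfrak{Qco}(X)$

**4.1.** For any scheme $X$, the category $\mathfrak{Qco}(X)$ of quasi-coherent sheaves is Grothendieck, hence locally presentable. Its abelian exact structure has two substructures $\mathcal E_{st}\subseteq\mathcal E_\otimes$, studied in [EGO, Section 4]. The first consists of the sequences that are pure on stalks. The second consists of those that remain exact after tensoring with any quasi-coherent sheaf.

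We recover the following part of [EGO, Corollary 4.11] without first constructing injective objects for either structure.

**4.2. Corollary.** *Let $\mathcal E'$ be $\mathcal E_{st}$ or $\mathcal E_\otimes$. Every quasi-coherent sheaf has a $\Phi(\mathcal E')$-cover with $\mathcal E'$-injective kernel. If $X$ is quasi-compact and semi-separated, then $\Phi(\mathcal E')$ is a special covering ideal.*

*Proof.* Direct limits in $\mathfrak{Qco}(X)$ are exact and commute with stalks and tensor products. So $\mathcal E'$ is closed under direct limits.

If $X$ is quasi-compact and semi-separated, every quasi-coherent sheaf is a quotient of a flat one [EP, Lemma A.1]. Such an epimorphism is $\mathcal E'$-phantom, because a short exact sequence ending in a flat sheaf is pure on stalks. Both assertions now follow from Corollary 3.10. ∎
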